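\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Face vectors as $h$-vectors in small dimension]{Face vectors of flag complexes as $h$-vectors in polylogarithmic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Cook and Nagel used clique-whiskering to realise the face vector of any flag complex as the $h$-vector of a vertex-decomposable
    flag complex.  For a complex of fixed dimension on $n$ vertices, the dimension of their realisation can grow as a power of $n$.
    We show that a power of $\log n$ always suffices.  Up to the exponent this is optimal for clique-whiskering, once the fixed
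    dimension is large enough.  The lower bound comes from face vectors of bounded length that force an arbitrary subgraph of
    bounded clique number.  We also construct face vectors which are the $h$-vectors of clique-whiskered complexes and of no other
    flag complexes.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

A flag complex is determined by its graph, and its face vector counts the cliques of that graph.  No analogue of the Kruskal-Katona
theorem is known for these vectors, so it is useful to describe them in other terms.  Cook and Nagel~\cite[Theorem~3.9]{CN} showed
that they are exactly the $h$-vectors of independence complexes of clique-whiskered graphs.  In particular, each is the $h$-vector
of a vertex-decomposable flag complex, as Constantinescu and Varbaro~\cite[Proposition~4.1]{CV} found independently.  The non-zero
part of an $h$-vector does not record the dimension of a complex.  In this note we ask how small that dimension can be made.

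Consider a flag complex of dimension $r-1$ on $n$ vertices, and let $\chi$ be the chromatic number of its graph.  The construction
in~\cite{CV} has dimension $n-1$.  Clique-whiskering lowers this to $\chi-1$; see~\cite{BV} for an extension to arbitrary complexes
and~\cite{Fr-2} for an application.  However, $\chi$ can be a power of $n$ even when $r = 2$.  If the new complex need not be flag,
then dimension $r-1$ is enough.  Indeed, by Frohmader's theorem~\cite{Fr} the face vector is that of an $r$-colourable complex, and
so by~\cite{BFS} it is the $h$-vector of a balanced Cohen-Macaulay complex of dimension $r-1$.

Section~\ref{sec:preliminaries} fixes notation.  In Section~\ref{sec:upper}, we strengthen the theorem of Cook and Nagel: the
clique-whiskered complex can always be taken to have dimension
\[
    O_r\bigl((\log n)^{r-1}\bigr)
\]
(Theorem~\ref{thm:upper}).  The proof combines Zykov's symmetrisation~\cite{Zy} with the pigeonhole argument that Eisenbrand and
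Shmonin~\cite{ES} used for integer cones.

In view of Frohmader's theorem, one might expect a bound depending on $r$ alone.  In Section~\ref{sec:lower}, we show that
clique-whiskering admits no such bound, and that a power of $\log n$ is the correct order.  For each $c < 1/4$ there is a fixed $r$
for which dimension $(\log n)^c$ is sometimes necessary, whichever graph with the given face vector one starts from
(Theorem~\ref{thm:lower}).  The main step is that a face vector of bounded length can force any prescribed subgraph of bounded clique
number (Theorem~\ref{thm:forcing}).

In Section~\ref{sec:only}, we allow arbitrary flag complexes as realisations.  We find face vectors for which clique-whiskering
gives every realisation (Theorem~\ref{thm:only}).  Hence no construction can keep the increase in dimension bounded
(Corollary~\ref{cor:excess}).  These examples have unbounded $r$; for fixed $r$, our lower bound is proved only for clique-whiskered
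complexes.

\section{Preliminaries} \label{sec:preliminaries}

All graphs are finite and simple, and $[p] = \{1, \ldots, p\}$.  We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods
of a vertex.  A set $A$ {\em dominates} a set $T$ if $T \subseteq N[A] := \bigcup_{v \in A} N[v]$.  The independent sets of a graph
$G$ form the complex $\Ind G$, and the cliques of a graph $H$ form the complex $\Cl H$.  These agree when $G$ and $H$ are
complementary, and the complexes so obtained are the {\em flag} complexes.

Let $c_j(H)$ be the number of cliques with $j$ vertices.  The {\em face vector} of $\Cl H$ is given by $f_{j-1} = c_j(H)$.  We put
$C(H) = \sum_j c_j(H)t^j$ and write $I(G)$ for the analogous polynomial counting independent sets.  The {\em $h$-vector} of a
$(d-1)$-dimensional complex is defined by
\[
    \sum_j f_{j-1}t^j = \sum_j h_jt^j(1+t)^{d-j}.
\]
We ignore trailing zeros, so adding an isolated vertex to $G$ does not change the $h$-vector of $\Ind G$.  A pure complex is
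{\em vertex-decomposable} if it is a simplex or has a vertex whose link and deletion are vertex-decomposable.

Let $\pi = \{W_1, \ldots, W_d\}$ be a partition of the vertices of $G$ into cliques, some of which may be empty.  The
{\em clique-whiskered} graph $G^\pi$ is obtained by adding, for each $i$, a new vertex with neighbourhood $W_i$.  We also call
$\Ind G^\pi$ clique-whiskered.  If every $W_i$ is a single vertex, then $G^\pi$ is the {\em full whiskering} of $G$.

\begin{theorem}{\cite[Lemma~3.2, Theorem~3.3, and Proposition~3.8]{CN}} \label{thm:CN}
    The complex $\Ind G^\pi$ is vertex-decomposable of dimension $d-1$, and its $h$-vector equals the face vector of $\Ind G$.
\end{theorem}

For the face vector $f$ of a flag complex, let $\chi(f)$ be the least chromatic number of a graph $H$ such that $\Cl H$ has face
vector $f$.  A partition of $G$ into cliques is a proper colouring of its complement.  Thus $\chi(f)-1$ is the least dimension of a
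clique-whiskered complex with $h$-vector $f$.

We will use Spencer's lower bound for off-diagonal Ramsey numbers in the following form.

\begin{theorem}{\cite{Sp}} \label{thm:Spencer}
    Fix $\omega \geq 2$.  As $m \to \infty$, there are graphs on $m$ vertices with clique number at most $\omega$ and independence
    number at most $m^{2/(\omega+2)+o(1)}$, hence with chromatic number at least $m^{\omega/(\omega+2)-o(1)}$.
\end{theorem}

\section{Whiskering with few cliques} \label{sec:upper}

A {\em blow-up} of a graph $K$ replaces each vertex $u$ by an independent set of size $m_u \geq 1$ and each edge by a complete
bipartite graph.  Its clique polynomial is $\sum_\sigma t^{|\sigma|}\prod_{u \in \sigma} m_u$, where $\sigma$ runs over the cliques
of $K$.  Its chromatic number is that of $K$.

Throughout this section, $f = (1, f_0, \ldots, f_{r-1})$ is a sequence of positive integers with $r \geq 1$, and
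\[
    \lambda = \Bigl\lfloor \sum_{i=0}^{r-1} \log_2(f_i+1) \Bigr\rfloor.
\]

\begin{lemma} \label{lem:blow-up}
    If $f$ is the face vector of a flag complex, then it is the face vector of the clique complex of a blow-up of a graph with
    independence number at most $\lambda$.
\end{lemma}
\begin{proof}
    Every graph is a blow-up of itself.  Among the blow-ups giving $f$, choose one whose underlying graph $K$ has the fewest
    vertices.  Let $S$ be an independent set of $K$.  A clique meets $S$ at most once, so
    \[
        \sum_j f_{j-1}t^j = P + \sum_{u \in S} m_uP_u.
    \]
    Here $P$ and the $P_u$ have non-negative integer coefficients and do not depend on the multiplicities of the vertices in $S$.
    The lowest term of each $P_u$ is $t$.

    For $A \subseteq S$, the coefficient of $t^{i+1}$ in $\sum_{u \in A} P_u$ lies between $0$ and $f_i$.  If $|S| > \lambda$, then
    $2^{|S|} > \prod_i (f_i+1)$, so two different subsets $A$ and $A'$ give the same sum.  Removing their intersection, we may
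    assume that they are disjoint.  They have the same size, so neither is empty.  Let $\mu = \min_{u \in A} m_u$.  Subtract $\mu$
    from the multiplicities on $A$ and add $\mu$ to those on $A'$.  The polynomial is unchanged and some multiplicity becomes zero,
    contrary to the choice of $K$.
\end{proof}

The next lemma is the usual recursion for Ramsey numbers, applied to colourings.

\begin{lemma} \label{lem:colour}
    Let $a, r \geq 1$.  A graph with independence number at most $a$ and clique number at most $r$ can be properly coloured with
    $\binom{a+r-1}{r-1}$ colours.
\end{lemma}
\begin{proof}
    This is clear if $a = 1$ or $r = 1$.  Otherwise, pick a vertex $v$.  By induction, $N(v)$ can be coloured with
    $\binom{a+r-2}{r-2}$ colours, and the vertices outside $N[v]$ with $\binom{a+r-2}{r-1}$ further colours.  Give $v$ one of the
    latter.
\end{proof}

We obtain the announced strengthening of~\cite[Theorem~3.9 and Corollary~3.10]{CN}.

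\begin{theorem} \label{thm:upper}
    The sequence $f$ is the face vector of a flag complex if and only if it is the $h$-vector of a clique-whiskered complex of
    dimension less than $\binom{\lambda+r-1}{r-1}$.

    In particular, the face vector of an $(r-1)$-dimensional flag complex on $n \geq 2$ vertices is the $h$-vector of a
    vertex-decomposable flag complex of dimension $O_r((\log n)^{r-1})$.
\end{theorem}
\begin{proof}
    If $f$ is the face vector of a flag complex, then Lemmas~\ref{lem:blow-up} and~\ref{lem:colour} give
    $\chi(f) \leq \binom{\lambda+r-1}{r-1}$.  Both implications now follow from Theorem~\ref{thm:CN}.  Finally,
    $f_i + 1 \leq (n+1)^{i+1}$, so $\lambda \leq \binom{r+1}{2}\log_2(n+1)$.
\end{proof}

\section{Face vectors that need many cliques} \label{sec:lower}

We bound $\chi(f)$ from below in two steps.  First, we show that a face vector of bounded length can record clique counts refined
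by a bounded number of vertex labels.  Second, we show that a bounded number of labels is enough to force any given subgraph.

\subsection{Recording labels} \label{sub:labels}

The inequality in the following lemma is due to Fisher and Ryan~\cite{FR}.  We need the case of equality, which we derive from the
decomposition used in~\cite{Fr}.  Let $K_p(M)$ denote the complete $p$-partite graph with parts of size $M$.

\begin{lemma} \label{lem:Turan}
    Suppose that $c_{p+1}(H) = 0$ and $c_p(H) = M^p$, where $M \geq 0$ is real.  Then $c_{p-1}(H) \geq pM^{p-1}$.  If equality holds
    and $M \geq 2$ is an integer, then $H$ contains $K_p(M)$ as an induced subgraph.
\end{lemma}
\begin{proof}
    We use induction on $p$, with $0^0 = 1$.  The cases $p = 1$ and $M = 0$ are clear.  Let $v_0$ lie in the largest number, say
    $m^{p-1}$, of $p$-cliques, and list the vertices outside $N[v_0]$ in any order as $v_1, \ldots, v_l$.  Let $H_i$ be the graph
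    induced on $N(v_i) \setminus \{v_0, \ldots, v_{i-1}\}$, and write $c_{p-1}(H_i) = m_i^{p-1}$.  Then $m_i \leq m_0 = m$.  Every
    $p$-clique contains some $v_i$, so $\sum_i m_i^{p-1} = M^p$.  By induction and the inequality of arithmetic and geometric means,
    \begin{align*}
        c_{p-1}(H) = c_{p-1}(H_0) + \sum_{i=0}^l c_{p-2}(H_i)
            & \geq m^{p-1} + (p-1)\sum_{i=0}^l m_i^{p-2} \\
            & \geq m^{p-1} + (p-1)\frac{M^p}{m} \geq pM^{p-1}.
    \end{align*}

    Suppose that equality holds and $M \geq 2$ is an integer.  Then $m = M$ and, for every ordering, each $m_i$ is $0$ or $M$.
    Moreover, if $m_i = M$, then by induction the $(p-1)$-cliques of $H_i$ are exactly those of a copy of $K_{p-1}(M)$.

    Assume that a $p$-clique contains two vertices $u, u'$ outside $N[v_0]$.  Taking $v_1 = u$ shows that $u$ lies in $M^{p-1}$
    cliques of size $p$, of which $M^{p-2}$ contain $u'$.  Taking instead $v_1 = u'$ and $v_2 = u$ gives $0 < m_2 < M$, a
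    contradiction.  Hence the $(p-1)$-cliques of every $H_i$ lie in $H_0$.  The $M$ vertices $v_i$ with $m_i = M$ are therefore all
    joined to the same $K_{p-1}(M)$.  The resulting $K_p(M)$ is induced because $c_{p+1}(H) = 0$.
\end{proof}

A {\em $q$-labelled graph} is a graph $Z$ whose vertices are partitioned into possibly empty parts $V_1, \ldots, V_q$, of which
$V_1, \ldots, V_{q-1}$ are independent.  For $S \subseteq [q]$, let $c_j(Z,S)$ count the $j$-cliques that meet exactly the parts
indexed by $S$.  Two $q$-labelled graphs are {\em similar} if all these numbers agree, except possibly when $S = \{q\}$ and
$j \geq 2$.

\begin{proposition} \label{pro:labels}
    For all $q \geq 2$ and $\omega \geq 1$ there are constants $p$ and $\kappa$ with the following property.  Let $Z$ be a
    $q$-labelled graph on $n$ vertices, with clique number at most $\omega$ and at least two vertices outside each part.  Then there
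    is a graph $H$, with clique number $p$ and at most $n^\kappa$ vertices, such that every graph $H'$ with $C(H') = C(H)$ has an
    induced subgraph which can be labelled so as to be similar to $Z$.
\end{proposition}
\begin{proof}
    Fix an even integer $w \geq \omega+2$.  Put $w_c = 2^cw$, for $0 \leq c \leq q+1$, and $p = \sum_c w_c$.  Partition $[p]$ into
    sets $J_c$ of size $w_c$.  Let $M$ be a power of $n$ whose exponent is sufficiently large in terms of $q$ and $\omega$.

    The graph $H$ consists of $K_p(M)$, with parts $Y_1, \ldots, Y_p$, and $\nu = n+q+2$ {\em small} vertices.  These are the
    vertices of $Z$ and new vertices $z_1, \ldots, z_{q+1}, z_*$.  We keep the edges of $Z$ and make $z_1, \ldots, z_{q+1}$ a
    clique.  We join $z_c$ to $V(Z) \setminus V_c$, where $V_{q+1} = \emptyset$, and join $z_*$ to $V(Z)$.  Each small vertex has a
    {\em type}:
    \[
        \theta(v) = J_0 \text{ for } v \in V(Z), \qquad \theta(z_c) = J_c, \qquad \theta(z_*) = [p] \setminus J_0.
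    \]
    A small vertex $v$ is joined to all of $Y_i$ if $i \notin \theta(v)$, and to none of $Y_i$ otherwise.  For a clique $\sigma$ of
    small vertices, put $\theta(\sigma) = \bigcup_{v \in \sigma}\theta(v)$ and call $|\theta(\sigma)|$ its {\em weight}.  Then
    \[
        C(H) = \sum_\sigma t^{|\sigma|}(1+Mt)^{p-|\theta(\sigma)|}.
    \]
    Every non-empty $\sigma$ has $|\sigma| \leq |\theta(\sigma)|-2$.  Thus $H$ has clique number $p$, with $c_p(H) = M^p$ and
    $c_{p-1}(H) = pM^{p-1}$.

    Suppose $C(H') = C(H)$.  By Lemma~\ref{lem:Turan}, $H'$ has an induced $K_p(M)$, whose parts we again call $Y_i$.  Call its
    other $\nu$ vertices small.  If $a_i(\sigma)$ is the number of common neighbours in $Y_i$ of a small clique $\sigma$, then
    \[
        C(H') = \sum_\sigma t^{|\sigma|}\prod_{i=1}^p(1+a_i(\sigma)t).
    \]

    {\em Step 1: defining types in $H'$.}  Evaluate both expressions at $t = -2/M$, so that each linear factor lies in $[-1,1]$.
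    The empty cliques contribute equally.  On each side, the cliques with at least two vertices contribute at most
    $\sum_{j \geq 2}(2\nu/M)^j \leq 8\nu^2/M^2$ in absolute value.  Since $p$ and all weights in $H$ are even, we get
    \[
        \sum_v \Bigl(1 - \prod_{i=1}^p \bigl(1 - 2a_i(v)/M\bigr)\Bigr) \leq \frac{8\nu^2}{M},
    \]
    where $v$ runs over the small vertices of $H'$.  Every summand is non-negative, so each $a_i(v)$ is within $4\nu^2$ of $0$ or
    of $M$.  Let $\theta(v)$ be the set of $i$ with $a_i(v) \leq 4\nu^2$, and define types and weights of cliques as before.  If
    $i \in \theta(\sigma)$, then $a_i(\sigma) \leq 4\nu^2$.  Otherwise, $a_i(\sigma) = M - b_i(\sigma)$ with
    $0 \leq b_i(\sigma) \leq 4p\nu^2$.

    Keep these bounded numbers fixed and replace $M$ by an indeterminate $X$ in both expressions.  The difference is an integer
    polynomial in $t$ and $X$ that vanishes at $X = M$.  Its coefficients have absolute value at most
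    $2(\nu+1)^p(2+4p\nu^2)^p$, which is less than $M$.  A non-zero integer root of a non-zero integer polynomial divides its lowest
    non-zero coefficient, so the difference is zero.  Writing $s = 1+Xt$, we obtain an identity in independent variables $s$ and $t$:
    \begin{equation} \label{equ:bivariate}
        \sum_{\sigma \text{ in } H'} t^{|\sigma|}\prod_{i \in \theta(\sigma)}(1+a_i(\sigma)t)
            \prod_{i \notin \theta(\sigma)}(s-b_i(\sigma)t)
        = \sum_{\sigma \text{ in } H} t^{|\sigma|}s^{p-|\theta(\sigma)|}.
    \end{equation}

    {\em Step 2: determining the types.}  The coefficient of $t$ in~\eqref{equ:bivariate} shows that the small vertices of $H'$ and
    $H$ have the same multiset of weights.  So $H'$ has $n$ vertices of weight $w$, which we call {\em plain}, and we may name the
    others $z_1, \ldots, z_{q+1}, z_*$ according to their weights.

    Put $a(v) = \sum_{i \in \theta(v)} a_i(v)$ and $b(v) = \sum_{i \notin \theta(v)} b_i(v)$.  Let $E_e$ and $E'_e$ count the edges
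    of weight $e$ between small vertices of $H$ and $H'$, respectively.  The coefficient of $t^2s^{p-e}$ gives
    \begin{equation} \label{equ:edges}
        E'_e + \sum_{|\theta(v)| = e} a(v) - \sum_{|\theta(v)| = e-1} b(v) = E_e.
    \end{equation}
    Both sums are empty when $e = p$ and when $e = w_c+w_{c'}$ with $0 \leq c < c'$.  Note that an edge at $z_*$ has weight at least
    $p-w$, which exceeds every such $w_c+w_{c'}$.  Any other edge at a plain vertex has weight in one of the intervals
    $[w_c, w_c+w]$.

    For $1 \leq c < c'$, there is one edge of weight $w_c+w_{c'}$.  By the preceding remarks, it joins two of
    $z_1, \ldots, z_{q+1}$.  These edges account for all such pairs, and adding their weights shows that
    $\theta(z_1), \ldots, \theta(z_{q+1})$ are disjoint.

    For $c \geq 1$, there are $n-|V_c| \geq 2$ edges of weight $w_c+w$.  Each must join $z_c$ to a plain vertex whose type is
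    disjoint from $\theta(z_c)$.

    There are $n$ edges of weight $p$.  Each joins $z_*$ to a vertex whose type contains the $w$-element set
    $J = [p] \setminus \theta(z_*)$.  At most one $z_c$ is such a vertex.  If one were, then $n-1$ plain vertices would have type
    $J \subseteq \theta(z_c)$, contradicting the previous paragraph.  Hence every plain vertex has type $J$, and $J$ is disjoint
    from every $\theta(z_c)$.

    Thus each edge avoiding $z_*$ has weight $w$ or $w_c+w_{c'}$ with $0 \leq c < c'$.  Applying~\eqref{equ:edges} with $e = w_c+1$
    gives $b(v) = 0$ for all $v \neq z_*$.  Applying it with $e = w_c$, for $c \geq 1$, gives $a(z_c) = 0$.

    {\em Step 3: recovering the labels.}  For $S \subseteq [q]$, take the coefficient of $s^{p-w-\sum_{c \in S} w_c}$
    in~\eqref{equ:bivariate}.  This exponent exceeds $w$, so cliques containing $z_*$ do not contribute.  Dividing by $t^{|S|}$, we get
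    \[
        \sum_\rho t^{|\rho|}\prod_{i \in J}(1+a_i(\rho)t) = C\Bigl(Z \setminus \bigcup_{c \in S} V_c\Bigr) - 1,
    \]
    where $\rho$ runs over the non-empty cliques of plain vertices that are joined to every $z_c$ with $c \in S$.

    Give a plain vertex the label $c \in [q]$ if it is not adjacent to $z_c$.  By inclusion-exclusion, the same sum, taken over the
    $\rho$ whose set of labels is exactly $S$, equals $\sum_{j \geq 1} c_j(Z,S)t^j$.  The linear terms show that each plain vertex
    has exactly one label and that the parts have the right sizes.  For $S = \{c\}$ with $c < q$, the quadratic term is zero.  So
    part $c$ is independent, and $a(v) = 0$ for its vertices.  The product is therefore $1$ whenever $S \neq \{q\}$, and the plain
    vertices induce a labelled graph similar to $Z$.
\end{proof}

\subsection{Forcing a subgraph} \label{sub:forcing}

The next construction arranges vertices in levels of rapidly decreasing size and reuses the labels every four levels.  Once a level
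is known, the digits of the clique counts identify the next one.

\begin{proposition} \label{pro:levels}
    Fix $\omega \geq 2$.  Let $B$ be a graph on $m \geq 2$ vertices, with clique number at most $\omega$ and no isolated vertices.
    There is a $33$-labelled graph $Z$ such that every labelled graph similar to $Z$ contains $B$ as a subgraph.  Moreover, $Z$ has
    clique number at most $\omega+8$, at least two vertices outside each part, and at most $\exp(m^{4+o(1)})$ vertices.
\end{proposition}
\begin{proof}
    Put $k_L = 3m$ and $k_{\ell-1} = 2\lceil\sqrt{k_\ell}\,\rceil$, where $L \geq 1$ is least such that $k_0 = k_1 = 6$.  Take
    disjoint index sets $I_\ell$ of size $k_\ell$, each numbered from $1$ to $k_\ell$.  For $\ell < L$, identify $I_{\ell+1}$ with
    the edge set of a bipartite graph on $I_\ell$ having equal sides and no isolated vertices.  This is possible because
    $k_\ell/2 \leq k_{\ell+1} \leq (k_\ell/2)^2$.

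    The vertices of $Z$ lie in levels $0, \ldots, L+1$, and level $L+1$ is $V(B)$.  For $\ell = L, \ldots, 0$, let $n_{\ell+1}$ be
    the number of vertices in levels greater than $\ell$, and put $\Lambda_\ell = n_{\ell+1}^{\omega+9}$.  Level $\ell$ consists of
    disjoint sets $P_i$ and $Q_i$, for $i \in I_\ell$, with
    \[
        |P_i| = \Lambda_\ell^{\,i} \quad \text{and} \quad |Q_i| = \Lambda_\ell^{(k_\ell+1)i}.
    \]
    To each $i \in I_\ell$ we assign a non-empty subset $N_i$ of level $\ell+1$.  For $\ell < L$, it is the union of the sets
    $P_e \cup Q_e$ over the edges $e \in I_{\ell+1}$ at $i$.  For $\ell = L$, the $3m$ sets $N_i$ are $\{b\}$, $N_B(b)$, and
    $N_B[b]$, for $b \in V(B)$.

    The {\em residue} of a vertex is its level modulo $4$.  Divide the vertices into nine {\em families}: for each residue, take the
    union of the $P_i$ and the union of the $Q_i$ of that residue; the ninth family is $V(B)$.  The edges of $Z$ are:
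    \begin{enumerate}
        \item the edges of $B$,
        \item all pairs from different families whose residues differ by $0$ or $2$, and
        \item all pairs between $P_i \cup Q_i$ and $N_i$, for every $i$.
    \end{enumerate}
    The first eight families are independent, so the clique number is at most $\omega+8$.  The $33$ parts are the $24$ sets $P_i$
    and $Q_i$ in levels $0$ and $1$, the remainders of the first eight families, and lastly $V(B)$.  Clearly, each part omits at
    least two vertices.

    Since $k_{\ell-1} \leq 3\sqrt{k_\ell}$, we have $k_{L-j} \leq 9m^{2^{-j}}$ and $L = O(\log\log 3m)$.  Also,
    $n_\ell \leq \Lambda_\ell^{(k_\ell+1)^2}$.  The total number $n_0$ of vertices therefore satisfies
    \[
        \log n_0 \leq (\log m)\prod_{\ell=0}^L (\omega+9)(k_\ell+1)^2 \leq m^{4+o(1)}.
    \]

    Let $Z'$ be similar to $Z$.  Its parts determine families and residues.  Since edge counts between parts agree, two parts that
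    are completely joined in $Z$, or not joined at all, are so in $Z'$.  In particular, the first eight families of $Z'$ are
    independent and $Z'$ has all the edges in~(2).  From now on, similarity refers to the labelling by the nine families.

    Let $Z_\ell$ be the subgraph of $Z$ induced on the levels $\ell, \ldots, L+1$.  We claim that, for each $\ell \leq L$, there is
    an induced subgraph $Z'_\ell$ of $Z'$, similar to $Z_\ell$, with the following properties:
    \begin{enumerate}
        \item[(a)] it contains disjoint sets $P'_i$ and $Q'_i$, for $i \in I_\ell$, with the sizes and families of $P_i$ and $Q_i$;
        \item[(b)] in $Z'_\ell$, all vertices of $P'_i \cup Q'_i$ have the same set $N'_i$ of neighbours of residue $\ell+1$; and
        \item[(c)] in $Z'_\ell$, these vertices have no neighbours of residue $\ell-1$.
    \end{enumerate}
    For $\ell = 0$, take $Z'_0 = Z'$.  The properties follow from the edge counts, as the sets in levels $0$ and $1$ are parts.

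    Assume the claim for $\ell$.  Let $Z'_{\ell+1}$ be obtained by deleting the sets in~(a); it has $n_{\ell+1}$ vertices.  All
    vertices of any one deleted set have the same neighbourhood in $Z'_\ell$.  A clique contains at most one vertex of
    $\bigcup_i P'_i$ and at most one of $\bigcup_j Q'_j$.  Hence each clique count in the definition of similarity has the form
    \[
        \sum_{0 \leq i,j \leq k_\ell} d_{ij}\Lambda_\ell^{\,i+(k_\ell+1)j}.
    \]
    Here $d_{ij}$ counts the ways of completing a fixed vertex of $P'_i$ and a fixed vertex of $Q'_j$ by vertices of $Z'_{\ell+1}$,
    and an index $0$ means that the corresponding vertex is absent.  The cliques counted have at most $\omega+8$ vertices, so
    $d_{ij} < \Lambda_\ell$.  The same expansion holds in $Z_\ell$, and so the digits $d_{ij}$ agree in the two graphs.

    The digits $d_{00}$ show that $Z'_{\ell+1}$ is similar to $Z_{\ell+1}$.  Let $R'$ and $R$ be their sets of vertices of residue
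    $\ell+2$.  The digits with $i,j \geq 1$ show the following.
    \begin{enumerate}
        \item[($*$)] For all $i,j \in I_\ell$, the graphs induced on $(N'_i \cap N'_j) \cup R'$ and $(N_i \cap N_j) \cup R$ have
            equally many cliques of each size meeting exactly any given set of families.
    \end{enumerate}
    The ninth family is no exception here, since these cliques are counted together with vertices of $P'_i$ and $Q'_j$.

    Suppose $\ell < L$.  For an edge $e = ij \in I_{\ell+1}$, we have $N_i \cap N_j = P_e \cup Q_e$.  By~($*$), the set
    $N'_i \cap N'_j$ splits into sets $P'_e$ and $Q'_e$ of the correct sizes and families.  Two different edges have different ends
    on some side of the bipartition.  The sets $N'_i$ at those ends are disjoint, again by~($*$).  This proves~(a) for $\ell+1$.

    For $v \in R'$, let $x_v$ and $y_v$ be the proportions of $P'_e$ and $Q'_e$ adjacent to $v$.  Counting edges and triangles
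    in~($*$) gives
    \[
        \sum_v x_v = \sum_v y_v = \sum_v x_vy_v = |N_e|.
    \]
    Thus $x_v(1-y_v) = y_v(1-x_v) = 0$, that is, $x_v = y_v \in \{0,1\}$, for every $v$.  This proves~(b), with $|N'_e| = |N_e|$.

    If~(c) failed for $e$, then $Z'_{\ell+1}$ would have at least $|N_e|$ triangles with residues $\ell, \ell+1, \ell+2$.  In
    $Z_{\ell+1}$, all vertices of such a triangle have level at least $\ell+4$.  So there is no such triangle if $\ell+1 = L$, and
    otherwise there are at most $n_{\ell+3}^3 < \Lambda_{\ell+2} \leq |N_e|$.  This contradicts similarity and completes the
    induction.

    Finally, apply~($*$) with $\ell = L$.  The sets $N'_i$ corresponding to the singletons $\{b\}$ are distinct singletons $\{b'\}$.
    The sizes of the intersections then give $N'_i = \{b' \mid b \in N_i\}$ for all $i \in I_L$.  Moreover, $N'_i$ and $N_i$ span
    equally many edges.  Subtracting the counts for $N_B[b]$ and $N_B(b)$ shows that $b'$ is adjacent to $u'$ for every
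    $u \in N_B(b)$.  Hence $Z'$ contains $B$.
\end{proof}

Applying Proposition~\ref{pro:labels} to this graph $Z$ gives a forcing theorem in which the dimension does not depend on the size
of $B$.

\begin{theorem} \label{thm:forcing}
    For each $\omega \geq 2$ there is an integer $r$ with the following property.  Let $B$ be a graph on $m \geq 2$ vertices, with
    clique number at most $\omega$ and no isolated vertices.  Then there is an $(r-1)$-dimensional flag complex, on at most
    $\exp(m^{4+o(1)})$ vertices, such that every flag complex with the same face vector contains $B$ in its $1$-skeleton.
\end{theorem}

It follows that the bound of Theorem~\ref{thm:upper} for clique-whiskered complexes is optimal up to the exponent.

\begin{theorem} \label{thm:lower}
    For each $0 < c < 1/4$ there is an integer $r$ with the following property.  For all large $n$, some $(r-1)$-dimensional flag
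    complex on at most $n$ vertices has a face vector that is not the $h$-vector of any clique-whiskered complex of dimension less
    than $(\log n)^c$.
\end{theorem}
\begin{proof}
    Choose $\gamma < 1/4$ and $\omega \geq 2$ with $\gamma\omega/(\omega+2) > c$.  Take $B$ as in Theorem~\ref{thm:Spencer}, with
    $m = \lfloor(\log n)^\gamma\rfloor$, and delete its isolated vertices.  For large $n$, the complex of Theorem~\ref{thm:forcing}
    has at most $n$ vertices.  If $f$ is its face vector, then $\chi(f)$ is at least the chromatic number of $B$, which exceeds
    $(\log n)^c+1$.
\end{proof}

In particular, the coloured complex in Frohmader's theorem cannot be required to be flag, even if $r$ colours are replaced by any
function of $r$.

\section{Face vectors realised only by clique-whiskering} \label{sec:only}

We now show that some face vectors have no realisations other than those of Theorem~\ref{thm:CN}.  Our examples carry many pendant
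paths of length two.  The simplest graphs of this kind are the well-covered spiders, which Levit and Mandrescu~\cite{LM} showed to
be determined by $I(G)$ among well-covered trees.

We begin with a variant of the valuation bound in~\cite[Theorem~1]{CGKPS}, proved by the same Wronskian argument.

\begin{lemma} \label{lem:gap}
    Let $g$ be a non-zero linear combination of at most $k$ polynomials $g_i = t^{\alpha_i}(1+t)^{\beta_i}(1+2t)^{\gamma_i}$, all
    with $\gamma_i \leq \gamma$.  Then $(1+2t)^{\gamma+k^2}$ does not divide $g$.
\end{lemma}
\begin{proof}
    We may assume that $g_1, \ldots, g_k$ are linearly independent and all occur in $g$.  Put $D = t(1+t)(1+2t)$.  The $l$-th
    derivative of $g_i$ is $g_iD^{-l}$ times a polynomial of degree at most $2l$.  So their Wronskian $W$ is
    $g_1 \cdots g_kD^{-\binom{k}{2}}$ times a non-zero polynomial of degree at most $2\binom{k}{2}$.  Replacing $g_1$ by $g$ only
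    rescales $W$.  For orders of vanishing at $t = -1/2$, this gives
    \[
        \ord g + \sum_{i \geq 2}\gamma_i - \binom{k}{2} \leq \ord W \leq \sum_{i \geq 1}\gamma_i + \binom{k}{2}. \qedhere
    \]
\end{proof}

\begin{lemma} \label{lem:paths}
    Let $Z$ be a graph on $n \geq 1$ vertices, and let $U = \{z_1, z_2, \ldots\}$ be an independent set disjoint from some maximum
    independent set.  Form $F$ by attaching $w_{z_i} = 2^{40n+i}$ pendant paths of length two at each $z_i$ and adding any number of
    isolated vertices.  If $I(F') = I(F)$, then $U$ can be identified with a set of vertices of $F'$ such that, for every
    $S \subseteq U$, the two graphs have equally many independent sets of each size meeting $U$ exactly in $S$.
\end{lemma}
\begin{proof}
    Put $w(S) = \sum_{z \in S} w_z$ and $p = w(U)$.  The graph $F$ has vertex cover number $\tau \leq p+n$ and at least $2^p$
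    minimum vertex covers.  Both numbers are determined by $I(F)$, so the same holds for $F'$.

    At most $2^{\tau-|A|}$ minimum covers contain a given set $A$, as one sees by branching on an uncovered edge.  A cover contains
    the middle vertex or both ends of each path on three vertices.  So if $F'$ has $l$ vertex-disjoint such paths, then
    $2^p \leq 2^\tau(\frac12+\frac14)^l$, whence $l \leq 3n$.  A maximal family of these paths gives a set $K$ of at most $9n$
    vertices such that $F' \setminus K$ consists of isolated vertices and, say, $p'$ disjoint edges.

    For $\sigma \subseteq K$, let $\mu(\sigma)$ count those edges having an end adjacent to a vertex of $\sigma$.  The function
    $\mu$ is monotone and subadditive.  Sort the independent sets of $F'$ by their intersection $\sigma$ with $K$, and those of $F$
    by their intersection $\rho$ with $V(Z)$.  For suitable exponents $\beta'$ and $\beta$, we obtain
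    \[
        \sum_\sigma t^{|\sigma|}(1+t)^{\beta'(\sigma)}(1+2t)^{p'-\mu(\sigma)}
        = \sum_\rho t^{|\rho|}(1+t)^{\beta(\rho)}(1+2t)^{p-w(\rho \cap U)}.
    \]
    There are at most $k = 2^{10n}$ terms in all.  Order them by the exponent of $1+2t$, and cut the list into blocks at each gap of
    at least $k^2$.  By Lemma~\ref{lem:gap}, the identity holds within each block.  By positivity, each block has terms from both
    sides.

    Exponents within a block differ by less than $E = k^3$, whereas different subsets of $U$ have values of $w$ at least $2^{40n}$
    apart.  So there is exactly one block for each $S \subseteq U$, and its right side counts the independent sets of $F$ meeting
    $U$ in $S$.  Let $\mathcal{B}_S$ be the set of $\sigma$ in this block.  The lowest term on the right is $t^{|S|}$, so
    $\mathcal{B}_S$ contains one set of size $|S|$ and no smaller set.

    In particular, $\emptyset \in \mathcal{B}_\emptyset$, so $|p'-p| \leq E$.  Hence $|\mu(\sigma)-w(S)| \leq 2E$ for
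    $\sigma \in \mathcal{B}_S$.  Identify $z \in U$ with the vertex forming the unique singleton in $\mathcal{B}_{\{z\}}$.  All
    other singletons lie in $\mathcal{B}_\emptyset$.  Subadditivity now gives, for every $\sigma \subseteq K$,
    \[
        \mu(\sigma) \leq w(\sigma \cap U) + 18nE.
    \]
    Since $\mathcal{B}_U$ is non-empty, $\mu(K) \geq p-2E$.  Therefore
    \[
        \mu(\sigma) \geq \mu(K) - \mu(K \setminus \sigma) \geq w(\sigma \cap U) - (18n+2)E.
    \]
    For $\sigma \in \mathcal{B}_S$, it follows that $|w(S)-w(\sigma \cap U)| \leq (18n+4)E < 2^{40n}$, so $\sigma \cap U = S$.  The
    identities within the blocks are thus the required equalities.
\end{proof}

\begin{theorem} \label{thm:only}
    For every non-empty graph $B$ there is a graph $G$ such that $\Ind B$ is a link in $\Ind G$ and the following holds.  The flag
    complexes whose $h$-vector is the face vector of $\Ind G$ are, up to isomorphism, exactly the complexes $\Ind G^\pi$.
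\end{theorem}
\begin{proof}
    Attach a set $T_b$ of six pendant vertices at each $b \in V(B)$.  Put $U = \bigcup_b T_b$ and $X = V(B) \cup U$, and let $Z$ be
    the full whiskering of this graph on $X$.  Form $G$ from the graph on $X$ by attaching $w_z$ leaves at each $z \in U$, with
    $w_z$ as in Lemma~\ref{lem:paths}.  Let $p$ be the number of these leaves.  They form a face of $\Ind G$ whose link is $\Ind B$.

    Every $\Ind G^\pi$ has the stated $h$-vector by Theorem~\ref{thm:CN}.  Conversely, suppose that $\Ind F'$ has it, and let $F$ be
    the full whiskering of $G$.  The isolated vertices of a graph $G^\pi$ correspond to the empty cliques of $\pi$.  So we may add
    isolated vertices to $F$ or $F'$ and assume that $I(F') = I(F)$.  Lemma~\ref{lem:paths} then identifies $U$ with an independent
    set of $F'$.

    Let $i_j(S)$ count the independent $j$-sets containing $S$.  For disjoint $S, T \subseteq U$, the number of independent $j$-sets
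    that contain $S$ and dominate $T$ is
    \[
        \sum_{A \subseteq T}(-1)^{|A|}\,i_{j+|A|}(S \cup A).
    \]
    It is therefore the same in $F$ and $F'$.  Take $j = 1$ and $S = \emptyset$.  We see that one vertex of $F'$ dominates $T_b$,
    and that no other vertex dominates two elements of $T_b$.  Call this vertex $b$.  These vertices lie outside $U$, and they are
    distinct because no vertex dominates two of the sets $T_b$.

    In either graph, a set of at most three vertices dominates four given elements of $T_b$ if and only if it contains $b$.  Given
    $S \subseteq X$ with $|S| \leq 3$, choose four elements of $T_b \setminus S$ for each $b \in S \cap V(B)$.  The preceding count
    then shows that $i_j(S)$ is the same in both graphs for $j \leq 3$.  By inclusion-exclusion, for $j \leq 3$, they also have
    equally many independent $j$-sets meeting $X$ exactly in $S$.  In particular, they induce the same graph on $X$.

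    Taking $S = \emptyset$, the graph $R = F' \setminus X$ has as many vertices, edges, and independent triples as $F \setminus X$.
    These three numbers determine the number of pairs of incident edges minus the number of triangles.  That difference is zero
    only if no two edges meet.  Hence $R$ consists of $p$ disjoint edges and some isolated vertices.

    Say that $v \in X$ {\em touches} an edge of $R$ if it is adjacent to one of its ends.  The counts with $|S| = 1$ and $|S| = 2$
    show that:
    \begin{enumerate}
        \item each $b \in V(B)$ has one neighbour in $R$ and touches no edge,
        \item each $z \in U$ has $w_z+1$ neighbours in $R$ and touches $w_z$ edges, and
        \item non-adjacent vertices of $X$ have no common neighbour in $R$.
    \end{enumerate}
    The graph $F \setminus N[U]$ has no edges.  By Lemma~\ref{lem:paths} with $S = U$, neither does $F' \setminus N[U]$.  Together
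    with~(2), this shows that each edge of $R$ is touched by exactly one $z \in U$.

    On each edge of $R$, select an end adjacent to that $z$.  The selected vertices and $X$ induce a copy of $G$.  The remaining
    vertices form an independent set $\Omega$, and every vertex of the copy has exactly one neighbour in $\Omega$.  The
    neighbourhood of an isolated vertex of $R$ is a clique by~(3).  The neighbourhood of an unselected end consists of the selected
    end and possibly its neighbour in $U$, so it is also a clique.  The neighbourhoods of the vertices in $\Omega$ thus form a
    partition $\pi$ of $G$ into cliques, and $F' = G^\pi$.
\end{proof}

\begin{corollary} \label{cor:excess}
    For every $e \geq 1$ there is a flag complex $\Delta$ whose face vector is not the $h$-vector of any flag complex of dimension
    less than $\dim\Delta + e$.
\end{corollary}
\begin{proof}
    Let $B$ consist of $e$ disjoint five-cycles, and put $\Delta = \Ind G$, with $G$ and $p$ as above.  A maximum independent set of
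    $G$ consists of all the leaves and two vertices from each cycle, so $\dim\Delta = p+2e-1$.  A partition of $G$ into cliques
    needs one clique for each leaf and three more for each cycle.  Now apply Theorems~\ref{thm:only} and~\ref{thm:CN}.
\end{proof}

Two questions remain.  What is the best exponent of $\log n$ in Theorem~\ref{thm:upper}?  And does Theorem~\ref{thm:lower} stay true
when all Cohen-Macaulay flag complexes are allowed in place of the clique-whiskered ones?

\end{document}
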